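\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{Pin}{Assertion (Pinsky)}
\theoremstyle{remark}
\newtheorem*{Remark 1}{Remark 1}
\newtheorem*{Remark 2}{Remark 2}
\numberwithin{equation}{section}

\begin{document}

\title[Fujita Exponent for a Quadratically Decaying Potential]
{The Fujita Exponent for a Quadratically Decaying Potential: A Short Proof and an Exceptional Case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study nonnegative solutions of
\[
u_t=\Delta u-Vu+au^p\ \text{in}\ R^n\times(0,\infty),
\]
where $V$ is compared with $\omega|x|^{-2}$, $\omega\ge-\frac14(n-2)^2$, and $a$ grows or decays like $|x|^m$. Pinsky found the exponent $p^*$ that separates blow-up from global existence. We give a short proof of his theorem, using one explicit super-solution for existence and one explicit test function for nonexistence. One case of the original statement has to be left out, because it is false: if $\omega=-\frac14(n-2)^2$ and $p^*>2$, then global solutions can exist at $p=p^*$. We prove this as well.
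\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $n\ge2$ and $p>1$. This paper concerns the Cauchy problem
\begin{equation}\label{prob}
\begin{aligned}
&u_t=\Delta u-Vu+au^p\ \text{in}\ R^n\times(0,T);\\
&u(x,0)=\phi(x)\gneq0\ \text{in}\ R^n,
\end{aligned}
\end{equation}
with $\phi$ bounded and continuous. The following hypotheses, which are those of \cite{P09}, are in force throughout. The potential $V$ is locally H\"older continuous on $R^n-\{0\}$, and $\liminf_{x\to0}V(x)>-\infty$. The coefficient $a\ge0$ is locally H\"older continuous on $R^n$, and for some real $m$ and some $c_1,c_2>0$,
\begin{equation}\label{a}
c_1|x|^m\le a(x)\le c_2|x|^m\ \text{for large}\ |x|.
\end{equation}
Solutions are nonnegative, classical, and bounded in $x$ for each $t$; those with $T=\infty$ are \emph{global}. Since $V$ may be singular at $x=0$, the equation is imposed there only when $V$ is H\"older continuous across that point.

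For $V\equiv0$ and $a\equiv1$, Fujita \cite{F} discovered that the existence of global solutions changes at $p=1+\frac2n$. Under \eqref{a} the threshold becomes $1+\frac{(2+m)^+}n$ \cite{P97}. Zhang \cite{Z} treated potentials decaying faster or slower than $|x|^{-2}$, and Ishige \cite{I} treated nonnegative potentials with quadratic decay. To describe the general quadratic case, let $\nu=\frac{n-2}2$, and for $\omega\ge-\nu^2$ put
\begin{equation}\label{pstar}
\alpha=-\nu+\sqrt{\nu^2+\omega},\qquad p^*=1+\frac{(2+m)^+}{n+\alpha}.
\end{equation}
Then $\alpha(\alpha+2\nu)=\omega$. The following is stated in \cite{P09}, as the main result (Theorem 1) for $\omega<0$ and as Theorem 3 for $\omega>0$. Our references to that paper are to its arXiv version.

\begin{Pin}
Let $\omega\ge-\nu^2$ and $\omega\ne0$. Global solutions of \eqref{prob} exist when $V\ge\omega|x|^{-2}$ and $p>p^*$. None exist when $V\le\omega|x|^{-2}$ for large $|x|$ and $1<p\le p^*$.
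\end{Pin}

This cannot be proved exactly as stated, since it fails in the case
\begin{equation}\label{E}
\omega=-\nu^2\quad\text{and}\quad p=p^*>2.
\end{equation}
We prove it in every other case, and we disprove it in this one.

\begin{theorem}\label{main}
Let $\omega\ge-\nu^2$ and $\omega\neq0$.

\noindent i. If $V(x)\ge\omega|x|^{-2}$ for all $x\ne0$ and $p>p^*$, then \eqref{prob} has a global solution for suitable $\phi$.

\noindent ii. If $V(x)\le\omega|x|^{-2}$ for large $|x|$, $1<p\le p^*$, and \eqref{E} does not hold, then \eqref{prob} has no global solution for any $\phi$.
\end{theorem}

\begin{theorem}\label{exception}
Let $n\ge3$ and assume \eqref{E}. If $V(x)\ge\omega|x|^{-2}$ for all $x\neq0$, then \eqref{prob} has a global solution for suitable $\phi$.
\end{theorem}

\begin{Remark 1}
The potential $V=-\nu^2/\max(|x|,1)^2$ satisfies the hypotheses on $V$ in both Theorem \ref{exception} and Theorem \ref{main}(ii). Thus the exclusion of \eqref{E} is necessary. A concrete counterexample to the original statement is this $V$ with $n=3$, $a=(1+|x|^2)^{1/2}$ and $p=\frac{11}5$. At $\omega=-\nu^2$, the inequality $p^*>2$ means $m>\nu$, so the exception never occurs for bounded $a$. The value of $p^*$ is not affected. The error in \cite{P09} is in the proof of Lemma 2: the bound (4.4) there contains a factor $1/\log(1+\sqrt t)$, which is dropped in passing to (4.5).
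\end{Remark 1}

We now compare our proof with earlier ones. The nonexistence proof in \cite{P09} combines the Dirichlet heat kernel bounds of \cite{GS}, an estimate of Bessel kernels in fractional dimension, the Duhamel estimates of \cite{P97}, and an eigenfunction argument. Ishige and Kawakami \cite{IK} determined the critical exponent for a large class of radial potentials with $a\equiv1$, again by means of heat kernel estimates. For potentials on manifolds see Gu, Sun and Xu \cite{GSX}, and for dimension one see Miyamoto and Sobajima \cite{MS}.

Our proof of part (ii) belongs to the test function method of Mitidieri and Pohozaev \cite{MP}. The closest earlier work is that of Ikeda and Sobajima \cite{IS1,IS2}. From \cite{IS2}, which treats $V\equiv0$ and $a\equiv1$ outside a disk, we take the harmonic weight vanishing on a sphere $|x|=R$ and the variable $t+(|x|-R)^2$. Their argument could be adapted to give part (ii). To reach the critical exponent, it introduces a second family of cut-offs, averages over scales, and integrates a nonlinear differential inequality. The recent volume criterion of Qin and Sun \cite{QS} uses two tests and a summation over scales. Here these steps are replaced by one convex cut-off, a power of $(1-\epsilon\log\log(\cdot))^+$, and one application of Young's inequality. The same computation covers $p<p^*$ and $p=p^*$, and both $\omega>-\nu^2$ and $\omega=-\nu^2$. Logarithmic cut-offs are classical in potential theory, and related slowly varying cut-offs have been used for critical nonexistence problems in \cite{GSun,MMP}.

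For part (i) we keep the form of the super-solution in \cite{P09}, a function of $|x|$ times a Gaussian. That paper uses the function $|x|^\alpha$. Its estimate of the nonlinear term needs $\alpha(p-1)+m\ge0$, and its removal of the singularity at the origin needs $\omega>-\nu^2$. We use instead a bounded function that is a strict super-solution of the stationary linear equation. This avoids both restrictions, and the nonlinear term is then controlled by a bound that does not involve time.

Parts (i) and (ii) of Theorem \ref{main} are proved in sections 2 and 3. Section 4, which is not needed for them, contains the proof of Theorem \ref{exception}. We use only Green's formula, the maximum principle, and standard local existence and regularity theory \cite{Fr}. We write
\[
r=|x|,\qquad q=\frac p{p-1},\qquad Pu=u_t-\Delta u+Vu.
\]
The letters $c,C$ denote positive constants that do not depend on $x$, $t$, or the small parameters $\delta$ and $\epsilon$.

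\section{Proof of Part (i) of Theorem \ref{main}}

We first record the form of the super-solution method that we need.

\begin{lemma}\label{super}
Suppose that $v$ is positive, bounded and $C^{2,1}$ on $(R^n-\{0\})\times[0,\infty)$, and that $Pv\ge av^p$ there. Then \eqref{prob} has a global solution whenever $\phi\le v(\cdot,0)$.
\end{lemma}

\begin{proof}
Solve the equation on the annuli $\frac1j<r<j$ with zero boundary values and initial data $\zeta_j\phi$, where the cut-offs $\zeta_j$ are supported in the annuli and increase to $1$. By comparison, the solutions lie between $0$ and $v$, exist for all time, and increase with $j$. By local parabolic estimates, their limit is a bounded classical solution off the origin with initial data $\phi$.

If $V$ is H\"older continuous across the origin, then in our applications $\omega<0$, so $n\ge3$. Cutting off a test function in $r<\epsilon$ then produces an error $O(\epsilon^{n-2})$. Hence the limit is a bounded weak solution on all of $R^n$, and therefore a classical one.
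\end{proof}

Since $p>p^*$, we have $(n+\alpha)(p-1)>m+2$. If $\omega=-\nu^2$, let $\beta=\alpha=-\nu$. Otherwise take $\beta$ slightly smaller than $\alpha$, so that $\beta>-\nu$, $\beta$ has the sign of $\omega$, and $\beta(\beta+2\nu)<\omega$. In either case we can arrange that, for some $k\in(0,1]$,
\begin{equation}\label{k}
(n+\beta)(p-1)\ge m+2+k.
\end{equation}

\begin{lemma}\label{h}
There is a smooth positive function $h=h(r)$, $r>0$, such that
\[
h\le C(1+r)^\beta,\qquad \frac{rh'}h\ge\beta,\qquad V-\frac{\Delta h}h\ge c(1+r)^{-2-k}.
\]
\end{lemma}

\begin{proof}
If $\omega>0$, take $h=r^\beta$. If $\omega<0$, take
\[
h=(b^k+r^k)^{\beta/k},
\]
with $b>0$ to be chosen small. Put $s=r^k/(b^k+r^k)\in(0,1)$. Then $rh'/h=\beta s\ge\beta$, and only the third inequality needs proof. Since $rs'=ks(1-s)$,
\[
r^2\frac{\Delta h}h=f(s)\equiv\beta s\bigl(k(1-s)+\beta s+2\nu\bigr).
\]
Either $f(1)<\omega$, or else $\beta=-\nu$, $f(1)=\omega$ and $f'(1)=\nu k>0$. In both cases there are $s_0\in(0,1)$ and $c_0>0$, independent of $b$, such that $f(s)\le\omega-c_0(1-s)$ on $[s_0,1]$. The condition $s\ge s_0$ reads $r\ge Ab$, with $A$ independent of $b$. In this region
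\[
V-\frac{\Delta h}h\ge\frac{c_0(1-s)}{r^2}=\frac{c_0b^k}{r^2(b^k+r^k)}\ge c(1+r)^{-2-k}.
\]
For $r\le Ab$ we use three facts: $f(s)\le-|\beta|\nu s$, because $-\nu\le\beta<0$; the function $s/r^2$ decreases in $r$; and $\inf V>-\infty$. They give
\[
V-\frac{\Delta h}h\ge\inf V+\frac{|\beta|\nu s_0}{(Ab)^2},
\]
which exceeds $1$ once $b$ is small.
\end{proof}

Now let $\tau=t+1$ and
\[
v=\delta\,h(r)\,\tau^{-\beta-\frac n2}\exp\Bigl(-\frac{r^2}{4\tau}\Bigr).
\]
Since $\tau^{-n/2}\exp(-r^2/4\tau)$ solves the heat equation, Lemma \ref{h} gives
\[
\frac{Pv}v=V-\frac{\Delta h}h+\frac1\tau\Bigl(\frac{rh'}h-\beta\Bigr)\ge c(1+r)^{-2-k}.
\]
For $\gamma>0$ and $\tau\ge1$ one has $\tau^{-\gamma}\exp(-r^2/4\tau)\le C(1+r)^{-2\gamma}$. Taking $\gamma=\beta+\frac n2$, we get $v\le C\delta(1+r)^{-n-\beta}$. Also $a\le C(1+r)^m$, so by \eqref{k},
\[
av^{p-1}\le C\delta^{p-1}(1+r)^{-2-k}.
\]
Thus $Pv\ge av^p$ for small $\delta>0$, and Lemma \ref{super} applies. \hfill$\square$

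\section{Proof of Part (ii) of Theorem \ref{main}}

Suppose that $u$ is a global solution. By the strong maximum principle, $u>0$ for $x\ne0$ and $t>0$. After a shift in time, we may assume that $u$ is positive and $C^{2,1}$ up to $t=0$ away from the origin. Fix $R\ge3$ such that $V\le\omega r^{-2}$ and $a\ge c_1r^m$ for $r\ge R$. All integrals in $x$ below are over $r>R$.

Let $N=n+2\alpha\ge2$, and define
\[
g(r)=\int_R^rs^{1-N}ds,\qquad H=r^\alpha g.
\]
Then $\Delta H=\omega r^{-2}H\ge VH$. Since $g$ is concave and $g(R)=0$, we also have $(r-R)g'\le g$.

The assumption $1<p\le p^*$ says that $\theta\equiv\frac{m+2}{p-1}-n-\alpha\ge0$. We claim that
\begin{equation}\label{growth}
r^{-\theta}g(r)\le C(\log r)^{q-1},\quad r\ge R.
\end{equation}
Indeed, $g\le\log r$, and $g$ is bounded if $N>2$. So the left side is bounded unless $N=2$ and $\theta=0$, that is, unless $\omega=-\nu^2$ and $p=p^*$. In that case $p\le2$, because \eqref{E} is excluded, and so $q-1\ge1$.

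For small $\epsilon>0$, our test function is $\Phi=H\chi(\rho)$, where
\[
\rho=t+(r-R)^2+R^2,\qquad\chi(\rho)=\bigl((1-\epsilon\log\log\rho)^+\bigr)^{2q}.
\]
Note that $\rho\ge t+\frac12r^2\ge r\ge3$. The function $\chi$ is $C^2$, it is convex because $\log\log\rho$ is concave, and since $2q-1\ge2q/p$,
\[
0\le-\chi'(\rho)\le\frac{2q\epsilon\,\chi^{1/p}}{\rho\log\rho}.
\]
Moreover $\Delta\rho\le2n$ and $\rho_rH'/H=2(r-R)\bigl(\frac\alpha r+\frac{g'}g\bigr)\le2\alpha^++2$. Therefore
\begin{equation}\label{adjoint}
\begin{aligned}
\Phi_t+\Delta\Phi-V\Phi&=(\Delta H-VH)\chi+H\chi''\rho_r^2+H\chi'\Bigl(1+\Delta\rho+\frac{2\rho_rH'}H\Bigr)\\
&\ge-\frac{C\epsilon H\chi^{1/p}}{\rho\log\rho}.
\end{aligned}
\end{equation}

The support of $\Phi$ is bounded in $t$ and lies in $r\le R_\epsilon\equiv\exp(e^{1/\epsilon})$. On $r=R$ we have $\Phi=0$ and $\Phi_r\ge0$. Multiply $Pu=au^p$ by $\Phi$ and integrate by parts. The sphere $r=R$ contributes the term $\iint_{r=R}u\Phi_r\ge0$ to the left side below, and we discard it. Using \eqref{adjoint} and then Young's inequality, we obtain
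\[
\begin{aligned}
\int u\Phi\big|_{t=0}\,dx+\iint au^p\Phi\,dx\,dt
&\le C\epsilon\iint\frac{uH\chi^{1/p}}{\rho\log\rho}\,dx\,dt\\
&\le\iint au^p\Phi\,dx\,dt+C\epsilon^q\iint_{r<R_\epsilon}\frac{Ha^{-\frac1{p-1}}}{(\rho\log\rho)^q}\,dx\,dt.
\end{aligned}
\]
The integral of $au^p\Phi$ is finite and cancels. From $\rho\ge t+\frac12r^2$ and $\rho\ge r$,
\[
\int_0^\infty(\rho\log\rho)^{-q}dt\le Cr^{-\frac2{p-1}}(\log r)^{-q}.
\]
Hence, by \eqref{growth},
\[
\int u\Phi\big|_{t=0}\,dx\le C\epsilon^q\int_R^{R_\epsilon}\frac{r^{-\theta}g(r)}{(\log r)^q}\,\frac{dr}r
\le C\epsilon^q\int_R^{R_\epsilon}\frac{dr}{r\log r}\le C\epsilon^{q-1}.
\]
As $\epsilon\downarrow0$, the right side tends to $0$, while the left side increases to $\int u(x,0)H\,dx>0$. This is a contradiction. \hfill$\square$

\section{Proof of Theorem \ref{exception}}

Here $\omega=-\nu^2$ and $\alpha=-\nu<0$. The condition $p=p^*>2$ gives
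\begin{equation}\label{crit}
m-\nu(p-1)=2(p-2)>0\quad\text{and}\quad q<2.
\end{equation}
Since $V$ is bounded below, there is a $b>0$ such that $V\ge W\equiv-\nu^2/\max(r,b)^2$. Let $h$ be the radial solution of $\Delta h=Wh$ in $R^n$ with $h(0)=1$. The function $G=r^\nu h$ satisfies
\[
(rG')'=r\Bigl(W+\frac{\nu^2}{r^2}\Bigr)G.
\]
The coefficient on the right is nonnegative, and it vanishes for $r\ge b$. Both $G$ and $rG'$ are positive for small $r>0$, so they remain positive, and $G=B(\log r+A)$ for $r\ge b$, with constants $A$ and $B>0$. Thus $y\equiv\nu+rh'/h=rG'/G$ is continuous and positive on $[0,\infty)$, and equals $1/(\log r+A)$ for $r\ge b$. Consequently
\begin{equation}\label{hy}
0<h\le C(1+r)^{-\nu}\log(2+r),\qquad y\ge\frac1{\log(1+r)+C}.
\end{equation}

Fix $\eta>0$ with $q+2\eta<2$. With $\tau=t+t_0$ and $L=\log\tau$, where $t_0$ will be large, define
\[
v=\delta\,\frac{h(r)}{\tau L^q}\,e^{-\lambda r^2},\qquad\lambda=\frac1{4\tau}\Bigl(1-\frac\eta L\Bigr).
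\]
Using $V\ge W$ and $\frac n2-\nu=1$, we find
\[
\frac{Pv}v\ge-\frac1\tau-\frac q{\tau L}+4\lambda(1+y)-(\lambda'+4\lambda^2)r^2,
\]
where
\[
-(\lambda'+4\lambda^2)=\frac\eta{4\tau^2L}\Bigl(1-\frac{1+\eta}L\Bigr).
\]
Put $z=r/\sqrt\tau$. For large $t_0$ it follows that
\begin{equation}\label{lin}
\tau L\,\frac{Pv}v\ge-q-\eta+(L-\eta)y+\frac\eta8z^2.
\end{equation}
If $z\le L$, then \eqref{hy} gives
\[
(L-\eta)y\ge\frac{L-\eta}{\frac12L+\log L+C},
\]
and this bound tends to $2$ as $L\to\infty$. If $z\ge L$, the last term in \eqref{lin} is at least $\frac\eta8L^2$. Since $2-q-\eta>\eta$, we can fix $t_0$ so large that
\[
\frac{Pv}v\ge\frac\eta{\tau L}\quad\text{for all}\ r>0,\ t\ge0.
\]

We may also assume that $L\ge2$. Then $\lambda r^2\ge\frac18z^2$, $1+r\le\sqrt\tau(1+z)$ and $\log(2+r)\le L(1+z)$. By \eqref{crit}, \eqref{hy} and $q(p-1)=p$,
\[
av^{p-1}\le C\delta^{p-1}\,\frac{\tau^{p-2}L^{p-1}}{\tau^{p-1}L^p}\,(1+z)^{3p-5}e^{-\frac{p-1}8z^2}\le\frac{C\delta^{p-1}}{\tau L}.
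\]
Thus $Pv\ge av^p$ for small $\delta>0$. As $v$ is bounded, Lemma \ref{super} completes the proof. \hfill$\square$

\begin{Remark 2}
The same exception arises in the Dirichlet problem with $V\equiv0$ outside a ball of radius $r_0$, which is the subject of \cite[Theorem 4]{P09}. The computation in section 3 uses the equation only for large $r$, and it is valid for $\omega=\alpha=0$. It rules out global solutions for $1<p\le1+\frac{(2+m)^+}n$, except when $n=2$ and $p=2+\frac m2>2$. In that case the function $v$ above, with $\nu=0$ and $h=1+\log(r/r_0)$, is a global super-solution.
\end{Remark 2}

\end{document}
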